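\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\def\ep{\varepsilon}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\La{\Lambda}
\def\la{\lambda}
\def\<{\langle}
\def\>{\rangle}
\let\on=\operatorname

\title{Intrinsic volumes under collapse to orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act isometrically on a closed Riemannian manifold $M$, and let
$P\to M$ be an equivariant Riemannian submersion from a closed manifold on which $G$ acts freely.
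Shrinking the fibers collapses the manifold $P/G$ to the singular space $M/G$.
We prove that all Lipschitz--Killing curvature measures of $P/G$ stay bounded in total variation
and converge. The limit is the curvature measure of $M/G$ weighted by the Euler characteristic of
the fibers. This establishes Alesker's conjectured limit formula for these collapses, in all
degrees and for arbitrary isotropy groups. For the Cheeger deformation of $M$, the intrinsic
volumes converge to those of the fixed point set of a maximal torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a closed Riemannian manifold of dimension $n$. The coefficients in Weyl's tube formula
\cite{Weyl} define the \emph{intrinsic volumes} $V_0(Z),\dots,V_n(Z)$. They are the total masses
of the Lipschitz--Killing measures $\La_k(Z)$, whose densities are polynomials of degree $(n-k)/2$
in the curvature tensor. Among them are the volume $V_n$, the total scalar curvature
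$4\pi V_{n-2}$, and the Euler characteristic $V_0$.

Suppose that manifolds $Z_i$ with a common lower bound on sectional curvature converge to a compact
Alexandrov space $X$. Alesker \cite{Al18}, in a joint project with Petrunin, conjectured that the
numbers $V_k(Z_i)$ are bounded, and that $X$ and its extremal subsets have intrinsic volumes such
that, along a subsequence,
\begin{equation}\tag{A}\label{A}
  \lim_{i\to\infty}V_k(Z_i)=\int_X f\,dV_k .
\end{equation}
Here $f(x)$ is the Euler characteristic of the part of $Z_i$ that collapses to $x$.

The standard examples with a singular limit come from group actions. If a compact connected Lie
group $G$ acts isometrically on $M$, then the Cheeger deformation \cite{Ch} collapses $M$ to
$M/G$ with curvature bounded below, as observed by Yamaguchi \cite{Ya}. The curvature is in general
unbounded above, on nested neighborhoods of the singular orbits. Moreover, a lower curvature bound
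does not control the sign of the densities of degree at least three \cite{Ge}.

Table \ref{summary} lists the closest earlier results. The nearest one is Alesker's theorem
\cite{Al22} on shrinking the fibers of a Riemannian submersion, where the limit is smooth.

\begin{table}[h]
\caption{Intrinsic volumes along converging families.}\label{summary}
\small
\begin{tabular}{|l|c|l|l|}
\hline
Family & $k$ & Conclusion & Reference\\
\hline\hline
$\sec\ge\kappa$ & $0$ & bounded; formula \eqref{A} & \cite{Gr}; \cite{Fu}\\
$\sec\ge\kappa$ & $n-2$ & bounded & \cite{Pe}\\
$\sec\ge\kappa$, no collapse & $n-2$ & convergent & \cite{LP}\\
submersion, smooth limit & all & formula \eqref{A} & \cite{Al22}\\
\hline
quotient of a submersion, limit $M/G$ & all & formula \eqref{A} & theorem \ref{main}\\
Cheeger deformation & all & limit $V_k(M^T)$ & theorem \ref{torus}\\
\hline
\end{tabular}
\end{table}

We treat a class of collapses that contains both constructions. Let $G$ be a compact Lie group, and
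let $\pi:P\to M$ be an equivariant Riemannian submersion of closed Riemannian $G$-manifolds, with
$G$ acting freely on $P$. The action on $M$ is arbitrary. Multiply the lengths in the fibers of
$\pi$ by $\ep$, and let $Z_\ep$ be $P/G$ with the quotient metric. Let $p:Z_\ep\to X=M/G$ be the
induced map and put $f(x)=\chi(p^{-1}(x))$. We show:
\begin{enumerate}
\item The total variation of $\La_k(Z_\ep)$ is bounded for $0<\ep\le1$ (theorem \ref{bounded}).
\item The Lipschitz--Killing densities of all strata of $X$ are integrable (theorem
\ref{integrable}). This allows us to define curvature measures $\La_k(X,f)$, which are linear in
$f$ and depend only on $f$ and the stratified metric space $X$ (see \ref{def}).
\item $p_*\La_k(Z_\ep)\to\La_k(X,f)$ weakly as $\ep\to0$, for every $k$ (theorem \ref{main}).
\end{enumerate}
Taking total masses gives \eqref{A}. The case of trivial $G$ is the theorem of \cite{Al22}.
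For the Cheeger deformation $g_\ep$ of $M$ the limit has a closed form. If $T\subseteq G$ is a
maximal torus, then (theorem \ref{torus})
\[
  \lim_{\ep\to0}V_k(M,g_\ep)=V_k(M^T)\qquad\text{for all }k.
\]

The proof does not estimate the curvature directly. We cover $X\times(0,1]$ by finitely many
charts in which $\ep$ is a product of coordinates. They are obtained by alternately passing to a
slice representation and factoring out a scale. Proposition \ref{smooth} says that the Levi-Civita
connection of $Z_\ep$ extends smoothly to $\ep=0$ in each chart. Consequently no curvature is lost
at intermediate scales, and the limit is a sum over the strata. Its coefficients are then found
from the Gauss--Bonnet theorem on auxiliary sphere bundles.

Resolving an action by iterated slices is a known technique; see \cite{AM}, and \cite{Ra16} for its
use on singular integrals. Finite coverings by local blow-ups, built by induction over slice
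representations and rescaling, appear in \cite{Rai}. A smooth extension of the Levi-Civita
connection of a fixed wedge metric to a resolution is used in \cite{AG}.

We make no claim about arbitrary sequences with a lower curvature bound, or about the other
properties that \cite{Al18} expects of intrinsic volumes of Alexandrov spaces.

\subsection*{Notation}
Manifolds, actions, and metrics are $C^\infty$, and actions are isometric. Lie algebras are denoted
by the corresponding gothic letters. For $a\in\g$ we write $a_M$ for the induced Killing field on
$M$, and $\g y$ for the tangent space of the orbit through $y$. The unit sphere of a Euclidean space
$V$ is $\mathbb S(V)$. The variation of a signed measure $\mu$ is $|\mu|$, and $\chi_c$ is the
Euler characteristic with compact supports.

\section{The setting}

\subsection{Lipschitz--Killing forms}\label{LK}
Cf.\ \cite{CMS}. Consider a Euclidean vector bundle $\cH$ of rank $n$ over any manifold, a metric
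connection $D$ on $\cH$, and an $\cH$-valued $1$-form $\theta$. In an orthonormal frame let
$\theta_a$ and $\Omega_{ab}$ be the components of $\theta$ and of the curvature. For $n-k=2j\ge0$ put
\[
  \la_k=\frac1{(4\pi)^j\,j!\,k!}\sum_{\sigma\in\on{S}_n}\on{sgn}(\sigma)\,
  \Omega_{\sigma_1\sigma_2}\wedge\dots\wedge\Omega_{\sigma_{2j-1}\sigma_{2j}}\wedge
  \theta_{\sigma_{2j+1}}\wedge\dots\wedge\theta_{\sigma_n},
\]
and put $\la_k=0$ for all other $k$. This is an $n$-form with values in the orientation line of
$\cH$, and its construction commutes with pullback. If $\cH=\cH'\oplus\cH''$ is a parallel
orthogonal splitting and $\theta$ has values in $\cH'$, then
\begin{equation}\label{product}
  \la_k(\cH)=\la_k(\cH')\wedge\la_0(\cH'').
\end{equation}

For a Riemannian manifold $Z$ take $\cH=TZ$, the Levi-Civita connection, and the solder form
$\theta=\on{id}$. Then $\la_k$ is a density, which defines $\La_k(Z)$. When this measure is finite,
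its total mass is denoted by $V_k(Z)$. Components of different dimensions are treated separately.
For closed $Z$ the Gauss--Bonnet--Chern theorem reads $V_0(Z)=\chi(Z)$.

\subsection{Slices and strata}\label{strata}
Cf.\ \cite{Br}. A \emph{slice} at a point of $M$ with isotropy group $H$ is an $H$-equivariant map
$s$ from a ball around $0$ in a Euclidean $H$-module $N$ to $M$, sending $0$ to that point, such
that $[g,y]\mapsto g\,s(y)$ is an open embedding of the corresponding part of $G\times_HN$.
Slices exist at every point. We usually write $y$ for $s(y)$.

The \emph{strata} of $X=M/G$ are the connected components of the sets of constant orbit type.
There are finitely many. Each stratum $S$ is a Riemannian manifold, and its preimage $M_S\to S$ is
a Riemannian submersion. At $y\in M_S$, with $H=G_y$, we have the orthogonal decomposition
\begin{equation}\label{split}
  T_yM=\g y\oplus\cT_y\oplus\nu_y .
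\end{equation}
Here $\cT_y$ is the horizontal lift of $TS$ and is fixed by $H$. The space $\nu_y$ is normal to
$M_S$ and has no nonzero $H$-fixed vector. We call $(H,V)=(G_y,\nu_y)$ the \emph{normal
representation} of $S$. Up to conjugacy it does not depend on $y$.

\subsection{The collapsing family}\label{family}
Let $\pi:P\to M$ be as in the introduction. Write $\xi=\xi^h+\xi^v$ for the splitting of $TP$ into
the horizontal bundle $\pi^*TM$ and the vertical bundle $\cF$ of $\pi$. Let $P_\ep$ be $P$ with the
metric $|\xi^h|^2+\ep^2|\xi^v|^2$, and let $Z_\ep=P_\ep/G$ and $n=\dim Z_\ep$. The fiber of
$p:Z_\ep\to X$ over the orbit of $y$ is $\pi^{-1}(y)/G_y$. Over each stratum $p$ is a fiber bundle.

If the fibers of $\pi$ are connected, then $Z_\ep\to X$ in the Gromov--Hausdorff sense. If $P$ is a
Riemannian product $M\times F$ with the diagonal action and $\sec F\ge0$, then the curvature of
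$Z_\ep$ is bounded below independently of $\ep$, by O'Neill's formula. Neither condition is needed
in the proofs.

\subsection{The connection of $Z_\ep$}\label{connection}
Let $\cE=\pi^*TM\oplus\cF$, with the metric of $P_1$. The map $\iota(\xi)=(\xi^h,\ep\xi^v)$ is an
isometry $TP_\ep\to\cE$. It carries the Levi-Civita connection of $P_\ep$ to a metric connection
$\nabla^\ep$ on $\cE$. The formulas for the canonical variation \cite[9.G]{Be} give
\[
  \nabla^\ep=\nabla^0+\ep B_1+\ep^2B_2
\]
with tensors $B_1,B_2$ independent of $\ep$. The connection $\nabla^0$ is the direct sum of
$\pi^*\nabla^M$ and a connection on $\cF$ that restricts to the Levi-Civita connection of each fiber.

The covariant differential of the Killing field $a_P$ corresponds to the skew endomorphism
$A^\ep(a)=\nabla^\ep_{a_P}-\mathcal L_{a_P}$ of $\cE$. It is polynomial in $\ep$. The endomorphism
$A^0(a)$ preserves both summands of $\cE$ and equals $\nabla^Ma_M$ on the first.

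We regard $\cE,\nabla,A,\iota$ as smooth objects on $P\times[0,\infty)$, with
$\nabla_{\partial_\ep}=\partial_\ep$ and $\iota(\partial_\ep)=0$. For $\ep>0$ the map
\[
  L:\g\to\cE,\qquad La=\iota(a_P)=(a_M,\ep\,a_P^v),
\]
is injective. Let $\cH=(\on{im}L)^\perp$, and let $Q$ be the orthogonal projection onto $\cH$.
Define $1$-forms $\theta$ and $\zeta$, with values in $\cH$ and $\g$, and a metric connection $D$
on $\cH$ by
\begin{equation}\label{D}
  \theta=Q\iota,\qquad L\zeta=(1-Q)\iota,\qquad D=Q\big(\nabla-A(\zeta)\big).
\end{equation}

On $P\times\{\ep\}$ the triple $(\cH,D,\theta)$ is the pullback of the tangent bundle, the
Levi-Civita connection, and the solder form of $Z_\ep$. To see this, let $\eta$ be an invariant
vector field on $P_\ep$ orthogonal to the orbits. Let $\xi$ be a tangent vector and $a=\zeta(\xi)$.
Then $\xi-a_P$ is orthogonal to the orbit. So the derivative of $\eta$ in $Z_\ep$ is the projection
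to $\cH$ of $\nabla_{\xi-a_P}\eta=\nabla_\xi\eta-\nabla_\eta a_P$.

\section{Extending the connection after desingularization}

\subsection{Iterated slice charts}\label{charts}
Fix a slice $N$ at a point with isotropy group $H_1$, defined for $|y|<2c_0$, where $0<c_0\le1$.
Decompose $N=U_1\oplus N_1$ orthogonally, with $U_1=N^{H_1}$, and write $\g=\m_0\oplus\h_1$.

Suppose that $H_l$ and $N_l$ are defined, and choose a unit vector $v_l\in N_l$. Let $H_{l+1}$ be
its isotropy group in $H_l$, and write $\h_l=\m_l\oplus\h_{l+1}$. There is an orthogonal
$H_{l+1}$-invariant decomposition
\[
  N_l=\h_lv_l\oplus\R v_l\oplus U_{l+1}\oplus N_{l+1},
\]
where $H_{l+1}$ fixes $U_{l+1}$ and has no nonzero fixed vector in $N_{l+1}$. By the slice theorem
we can fix $0<c_l\le1$ such that for all $y'\in U_{l+1}\oplus N_{l+1}$ with $|y'|<2c_l$:
\begin{enumerate}
\item[(a)] the isotropy group of $v_l+y'$ in $H_l$ is contained in $H_{l+1}$;
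\item[(b)] if $0\ne a\in\m_l$, then $a(v_l+y')$ has a nonzero component in $\h_lv_l$.
\end{enumerate}
We stop at some index $m\ge1$ and put $\m_m=\h_m$. Thus $\g=\m_0\oplus\dots\oplus\m_m$.

For parameters $u\in U_1\times\dots\times U_m$, $\rho\in[0,\infty)^m$, and $w\in N_m$ define
\begin{equation}\label{chart}
\begin{gathered}
  y_m=w,\qquad y_l=v_l+u_{l+1}+\rho_{l+1}y_{l+1}\quad(1\le l<m),\\
  y=u_1+\rho_1y_1,\qquad \ep=\rho_1\cdots\rho_m .
\end{gathered}
\end{equation}
Put $r_0=1$ and $r_l=\rho_1\cdots\rho_l$. Then $y_l\in N_l$, and
\begin{equation}\label{fixed}
  y-r_ly_l\in N^{H_l}\qquad(1\le l\le m).
\end{equation}
Let $Y$ be the set of parameters with $|y|<2c_0$ and $|y_l-v_l|<2c_l$ for $l<m$. Its \emph{core}
$Y_0$ is given by
\[
  |y|\le c_0,\qquad |y_l-v_l|\le c_l\quad(l<m),\qquad |w|\le2,\qquad\rho_m\le1 .
\]
The sums in \eqref{chart} are orthogonal, and $|y_l|\ge1$ for $l<m$. Hence $Y_0$ is compact, all
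$\rho_l$ are at most $1$ on $Y_0$, and replacing some $\rho_l$ by $0$ maps $Y_0$ into itself.

Lifting the rays of $N$ horizontally gives an $H_1$-equivariant trivialization of $P$ over the
slice. Let $F$ be its fiber. Then \eqref{chart} defines a smooth map
\[
  \Psi:Y\times F\to P\times[0,\infty),
\]
which we call an \emph{iterated slice chart}. The group $H_m$ acts freely on $Y\times F$, through
$N_m\times F$. For $\ep>0$, the quotient by $H_m$ of the level set $\{\rho_1\cdots\rho_m=\ep\}$ maps
to $Z_\ep$. It has dimension $\dim N+\dim F-\dim H_1=n$.

\begin{lemma}[Finite covering]\label{cover}
There are finitely many iterated slice charts such that the sets $G\cdot\Psi(Y_0\times F)$ cover
$P\times(0,1]$.
\end{lemma}

\begin{proof}
By compactness of $M$ it suffices to cover, up to the action of $H_1$, the pairs $(y,\ep)$ with
$|y|\le c_0$ in one slice. For each representation $(H_l,N_l)$ that arises, choose finitely many
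$v_l$ such that the open cones
\[
  H_l\cdot\{t(v_l+y'):t>0,\ y'\in U_{l+1}\oplus N_{l+1},\ |y'|<c_l\}
\]
cover $N_l\setminus\{0\}$. Since $\dim N_{l+1}<\dim N_l$, this yields finitely many charts.

At step $l$ we are given a pair $(z,e)\in N_l\times(0,1]$, starting with $(y-u_1,\ep)$. If
$|z|\le2e$, we stop and put $m=l$, $\rho_m=e$, and $w=z/e$. Otherwise we apply an element of $H_l$,
which does not affect the earlier data, and write $z=\rho_l(v_l+u_{l+1}+z')$ with
$|u_{l+1}+z'|<c_l$. Then $\rho_l\ge|z|/2>e$, and we continue with $(z',e/\rho_l)$. The resulting
parameters lie in the core.
\end{proof}

\begin{proposition}[Smooth extension]\label{smooth}
In every iterated slice chart, the pullbacks of $Q$, $\theta$, $\zeta$, and $D$ extend smoothly from
$\{\ep>0\}$ to $Y\times F$. Hence so does $\la_k(\cH,D,\theta)$.
\end{proposition}

\begin{proof}
Define $\hat L:\g\to\Psi^*\cE$ by $\hat L=L$ on $\m_0$ and
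\[
  \hat La=(ay_l,\ \rho_{l+1}\cdots\rho_m\,a_P^v)\qquad(a\in\m_l,\ 1\le l\le m).
\]
This map is smooth, and $L=r_l\hat L$ on $\m_l$ by \eqref{fixed}.

We claim that $\hat L$ is injective everywhere. Let $a=a_l+\dots+a_m$ with $a_j\in\m_j$ and
$a_l\ne0$. If $l=0$, the first component of $\hat La$ is not tangent to the slice. If $0<l<m$, that
component has a nonzero projection to $\h_lv_l$, by (b) and because $a_jy_j\in N_{l+1}$ for $j>l$.
If $l=m$, then $\hat La=0$ would give $a_M=0$ and $a_P^v=0$ at the point, although $G$ acts freely
on $P$. This proves the claim.

It follows that $Q$ and $\theta$ extend smoothly, and so does the $\g$-valued $1$-form
\[
  \beta=\hat L^{-1}(1-Q)\iota .
\]
The components in $\m_l$ satisfy $\beta_l=r_l\zeta_l$. The factors of $r_l=\rho_1\cdots\rho_l$ are
distinct coordinates. So $\zeta$ extends smoothly once we know that
\begin{equation}\label{vanish}
  \beta_l=0\ \text{ at every point of }\{\rho_i=0\},\qquad 1\le i\le l .
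\end{equation}
Here $\beta_l$ must vanish on all tangent vectors, including $\partial_{\rho_i}$.

By continuity we may check \eqref{vanish} at a point with $\rho_i=0$ and $\rho_j>0$ for $j\ne i$.
There $\ep=0$, so $\iota=(dy,0)$. By \eqref{fixed}, the group $H_i$ fixes $y$, and $dy$ has values in
$N^{H_i}+\R y_i$. Furthermore,
\[
  \hat L(\m_0\oplus\dots\oplus\m_{i-1})=\g y\oplus0,\qquad
  \hat L(\h_i)\subseteq\h_iy_i\oplus\cF .
\]
The inclusion holds because $ay_i=\rho_{i+1}\cdots\rho_l\,ay_l$ for $a\in\m_l$ and $l\ge i$.

The group $H_i$ acts isometrically on $T_yM$, and this action extends the linear one on $N$. It
commutes with the orthogonal projection $\Pi$ of $T_yM$ onto $(\g y)^\perp$. Let $\xi=\xi_0+ty_i$
with $\xi_0\in N^{H_i}$. For $a\in\h_i$ we obtain, in the metric of $T_yM$,
\[
  \<\Pi\xi,ay_i\>=\<\Pi\xi,a\Pi y_i\>=-\<a\Pi\xi,\Pi y_i\>=-t\,\<a\Pi y_i,\Pi y_i\>=0 .
\]
Thus $(\Pi\xi,0)$ is orthogonal to $\on{im}\hat L$, and
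\[
  (1-Q)(\xi,0)=(\xi-\Pi\xi,0)\in\hat L(\m_0\oplus\dots\oplus\m_{i-1}).
\]
This proves \eqref{vanish}. The assertion for $D$ now follows from \eqref{D}.
\end{proof}

\section{Convergence of the curvature measures}

We first show that almost all of the curvature lies within distance $O(\ep)$ of compact parts of
the strata. Then we compute the limit there.

\begin{theorem}[Uniform bound]\label{bounded}
We have $\sup_{0<\ep\le1}|\La_k(Z_\ep)|(Z_\ep)<\infty$. Moreover, for every $\kappa>0$ there are
$R>0$ and compact subsets $K_S$ of the strata $S$ such that, for all small $\ep$,
\[
  |\La_k(Z_\ep)|\big(\{z:\on{dist}(p(z),K_S)>R\ep\text{ for all }S\}\big)<\kappa .
\]
\end{theorem}

\begin{proof}
By lemma \ref{cover} we may work in the core of one chart. By proposition \ref{smooth}, the form
$\la_k$ is bounded on $Y_0\times F$. Put
$\Gamma_\ep=\{\rho\in[0,1]^m:\rho_1\cdots\rho_m=\ep\}$, and let $B\subseteq\Gamma_\ep$ be closed.
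By the area formula, the image in $Z_\ep$ of $\{\rho\in B\}\subseteq Y_0\times F$ has
$|\La_k(Z_\ep)|$-measure at most $C\on{vol}_{m-1}(B)$, with $C$ independent of $\ep$ and $B$.

The part of $\Gamma_\ep$ where $\rho_i$ is the smallest coordinate is a graph over the other
coordinates, with $|\partial\rho_i/\partial\rho_j|=\rho_i/\rho_j\le1$. So the volume of $\Gamma_\ep$
is bounded, which gives the first assertion. For the same reason, the part where at least two
coordinates are $\le\delta$ has volume $O(\delta)$, uniformly in $\ep$. Choose $0<\delta<1$ so that
these parts contribute less than $\kappa$ in all charts together.

Let $\ep<\delta^m$. At each remaining point exactly one coordinate $\rho_i$ is $\le\delta$, and then
$r_i\le\delta^{-m}\ep$. So $y$ is within distance $C'\delta^{-m}\ep$ of $y^\circ=y-r_iy_i$. The point
$y^\circ$ lies in the image of the compact set
\[
  Y_0\cap\{\rho_i=0,\ \rho_j\ge\delta\text{ for }j\ne i\}.
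\]
Applying (a) for $l=1,\dots,i-1$ shows that every point of this image has isotropy group exactly
$H_i$. Hence its projection to $X$ is a finite union of compact subsets of strata. We let $K_S$ be
the union of those contained in $S$.
\end{proof}

\subsection{The model along a stratum}\label{model}
Let $S$ be a stratum with normal representation $(H,V)$. Over a small coordinate ball
$U\subseteq S$ choose a section $\sigma:U\to(M_S)^H$ and a smooth family of $H$-equivariant
isometries $\tau_u:V\to\nu_{\sigma(u)}$. Then $(u,w)\mapsto\exp_{\sigma(u)}(\tau_uw)$ is a slice.
Consider its chart with $m=1$, that is,
\[
  y=\exp_{\sigma(u)}(\ep\,\tau_uw).
\]
For given $R$ and small $\ep$, it identifies the part $\{|w|\le R\}$ of $U\times(V\times F)/H$ with
the preimage in $Z_\ep$ of the normal tube of radius $R\ep$ over $U$. Put
\[
  F_u=\pi^{-1}(\sigma(u)),\qquad W_u=(V\times F_u)/H,
\]
where $W_u$ carries the quotient of the product metric. Up to isometry $W_u$ depends only on the
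point $u\in S$.

\begin{lemma}[Local limit]\label{local}
In this chart the density of $\La_k(Z_\ep)$ converges locally uniformly, as $\ep\to0$, to the
density of $d\La_0(W_u)\,d\La_k(S)(u)$.
\end{lemma}

\begin{proof}
By proposition \ref{smooth} it is enough to compute $\la_k$ on $\{\ep=0\}$. There $y=\sigma(u)$.
Identifying $\nu_y$ with $V$, we have
\[
  \on{im}\hat L=\g y\oplus\{(aw,a_{F_u}):a\in\h\}.
\]
By \eqref{split}, $\cH=\cT\oplus\cH''$, where $\cH''\subseteq V\oplus TF_u$ is the horizontal bundle
of $V\times F_u\to W_u$. The form $\theta=Q(d\sigma,0)$ has values in $\cT$ and is the pullback of
the solder form of $S$.

Let $\eta$ be the invariant horizontal lift to $M_S$ of a vector field on $S$. Let $\xi$ be tangent
to $\{\ep=0\}$, and put $a=\zeta(\xi)$. The identity $L\zeta=(1-Q)\iota$ persists at $\ep=0$. It says
that $\xi'=d\sigma(\xi)-a_M$ lies in $\cT$. Since $[a_M,\eta]=0$,
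\[
  D_\xi\eta=Q\big(\nabla^M_{d\sigma(\xi)}\eta-\nabla^M_\eta a_M,\,0\big)
  =Q\big(\nabla^M_{\xi'}\eta,\,0\big).
\]
The vector $\nabla^M_{\xi'}\eta$ is fixed by $H$, so it has no component in $\nu_y$. Its component in
$\cT$ is the covariant derivative in $S$. Hence the splitting $\cT\oplus\cH''$ is parallel, and
\eqref{product} gives
\[
  \la_k=\la_k(S)\wedge\la_0(\cH'').
\]
The first factor has top degree in $u$. So only the restriction of $(\cH'',D)$ to the sets
$\{u=\text{const}\}$ matters.

For fixed $u$ and $\ep$ we have $\iota=\ep\iota'$, where $\iota'$ is smooth and at $\ep=0$ is the
identity of $V\oplus TF_u$. Recall that $L=\hat L$ on $\m_0$ and $L=\ep\hat L$ on $\h$. It follows
that at $\ep=0$ the restriction of $\zeta$ is the $\h$-component of $\hat L^{-1}(1-Q)\iota'$. This is
the connection form of $V\times F_u\to W_u$. Also, $\nabla^0$ restricts to the Levi-Civita connection
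of $V\times F_u$, and for $a\in\h$ the map $A^0(a)$ restricts to the covariant differential of
$a_{V\times F_u}$. Thus \eqref{D} becomes the corresponding formula for the free action of $H$ on
$V\times F_u$. So $D$ on $\cH''$ is the pullback of the Levi-Civita connection of $W_u$.

It remains to compare orientations. For $\ep>0$ they are identified by $\theta$. Dividing $\theta$
by $\ep$ in the directions of $W_u$ does not change this identification. The rescaled map tends to
the direct sum of the solder forms of $S$ and $W_u$.
\end{proof}

\begin{proposition}[The limit measure]\label{limit}
For every stratum $S$,
\begin{equation}\label{finite}
  \int_S|\La_0(W_u)|(W_u)\ d|\La_k(S)|(u)<\infty .
\end{equation}
For every continuous function $\varphi$ on $X$,
\begin{equation}\label{sum}
  \lim_{\ep\to0}\int\varphi\circ p\ d\La_k(Z_\ep)=\sum_S\int_S\varphi(u)\,V_0(W_u)\ d\La_k(S)(u).
\end{equation}
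\end{proposition}

\begin{proof}
Fix $R>0$ and compact sets $K_S\subseteq S$. For small $\ep$ the normal tubes of radius $R\ep$ over
the $K_S$ are disjoint. Cut each $K_S$ into finitely many Borel pieces that are relatively compact
in charts as in \ref{model}. By lemma \ref{local}, the integral of $\varphi\circ p$ over the preimage
of the tube over $K_S$ tends to
\[
  \int_{K_S}\varphi(u)\ \La_0(W_u)(\{|w|\le R\})\ d\La_k(S)(u).
\]
The same holds with all measures replaced by their variations. So \eqref{finite} follows from the
first part of theorem \ref{bounded} and monotone convergence.

If $K'$ is a compact subset of the interior of $K_S$ in $S$, then the tube over $K_S$ contains the
$R\ep$-neighborhood of $K'$ for small $\ep$. By the second part of theorem \ref{bounded}, the upper
limit of the variation outside the tubes therefore tends to $0$ as $R\to\infty$ and the $K_S$ exhaust
the strata. Now \eqref{sum} follows by dominated convergence.
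\end{proof}

\section{Intrinsic volumes of orbit spaces}

\begin{theorem}[Integrability on strata]\label{integrable}
Let a compact Lie group $G$ act on a closed Riemannian manifold $M$. For every stratum $S$ of $M/G$
and every $k$, the measure $\La_k(S)$ is finite.
\end{theorem}

\begin{proof}
Let $H$ be an isotropy group of $S$ and put $K=N_G(H)/H$. The set $(M_S)^H$ is open in the closed
manifold $M^H$. The group $K$ acts freely on it, and by \eqref{split} the quotient is isometric to
$S$. Replace $G$ by $K$, and $M$ by the union of the components of $M^H$ that meet $M_S$. We may thus
assume that $S$ has trivial isotropy group, so that $V=0$.

There is a closed Riemannian manifold $F$ with a free $G$-action and $\La_0(F)\ne0$ as a measure.
Indeed, embed $G$ in $\on{O}(r)$ and choose $j\in\{1,2\}$ so that the sphere
$\mathbb S(\on{End}(\R^r)\oplus\R^j)$ has even dimension. Left multiplication has a free orbit on this
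sphere. A tube around it is the product of $G$ and a ball of some dimension $d\ge1$. Extend the round
metric from a smaller tube to an invariant metric on $F=G\times S^d$. Its Gauss--Bonnet density is
positive on that tube.

For $P=M\times F$ we have $W_u=F$ for all $u\in S$. The assertion follows from \eqref{finite}.
\end{proof}

\subsection{The measures $\La_k(X,f)$}\label{def}
Call a function $f$ on an orbit space $X$ \emph{constructible} if it is constant on the strata, and
put $\int_Xf\,d\chi=\sum_Sf(S)\chi_c(S)$. Let $S$ have normal representation $(H,V)$. Through the
exponential map, $f$ induces a constructible function on the cone $V/H$. Up to isomorphism it does not
depend on the point of $S$. We pull it back to the spherical suspension
\[
  \Sigma=\mathbb S(V\oplus\R)/H
\]
by the projection onto $V$, and denote it by $f$ again.

If $V\ne0$, then the two poles are strata of $\Sigma$, each with normal representation $(H,V)$. All
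other strata contain the direction of the meridians. So their normal representations have dimension
less than $\dim V$. By induction on $\dim V$ we define $\gamma_S(f)=f(S)$ if $V=0$, and otherwise
\begin{equation}\label{gamma}
  2\gamma_S(f)=\int_\Sigma f\,d\chi-\sum_{S'}\gamma_{S'}(f)\,V_0(S').
\end{equation}
The sum runs over the strata of $\Sigma$ other than the poles, and $V_0(S')$ exists by theorem
\ref{integrable}. In words, $\gamma_S(f)$ is the curvature that must be placed at each pole for the
Gauss--Bonnet formula to hold on $\Sigma$. Finally put
\[
  \La_k(X,f)=\sum_S\gamma_S(f)\,\La_k(S),\qquad \int_Xf\,dV_k=\La_k(X,f)(X).
\]

These are finite measures, linear in $f$. The definition uses only $f$, the metrics of the strata, and
their stratified normal cones; it does not refer to any collapsing family. The intrinsic volumes of a
closed union of strata are obtained by taking for $f$ its indicator function. For $f=1$ the definition
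gives the familiar weights: $\gamma_S=1/2$ along a boundary stratum of codimension one, and
$\gamma_S=1-1/r$ along a stratum of codimension two with cone angle $2\pi/r$.

\begin{lemma}[Total curvature of the model]\label{total}
Let a compact Lie group $H$ act freely on a closed Riemannian manifold $F$, and let $V$ be a Euclidean
$H$-module with $V^H=0$. Put $W=(V\times F)/H$, and define $f$ on $V/H$ by $f(Hv)=\chi(F/H_v)$.
Then $\La_0(W)$ is finite, and $V_0(W)=\gamma_{\{0\}}(f)$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, for all $H$ and $F$ simultaneously. For $V=0$ the assertion is the
Gauss--Bonnet--Chern theorem for $F/H$.

Let $V\ne0$. Apply proposition \ref{limit} with $k=0$ and $\varphi=1$ to the group $H$ and the
projection $\mathbb S(V\oplus\R)\times F\to\mathbb S(V\oplus\R)$. The orbit space is $\Sigma$, and the
model at each pole is $W$. So $\La_0(W)$ is finite by \eqref{finite}. Since $p$ is a fiber bundle over
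each stratum,
\[
  V_0(Z_\ep)=\chi(Z_\ep)=\int_\Sigma f\,d\chi\qquad\text{for all }\ep>0.
\]
By \eqref{sum} and the induction hypothesis, this number equals
$2V_0(W)+\sum_{S'}\gamma_{S'}(f)V_0(S')$. Compare with \eqref{gamma}.
\end{proof}

\begin{theorem}[The limit formula]\label{main}
Let $G$ be a compact Lie group and $P\to M$ an equivariant Riemannian submersion of closed Riemannian
$G$-manifolds, with $G$ acting freely on $P$. Let $p:Z_\ep\to X=M/G$ be as in \ref{family}, and put
$f(x)=\chi(p^{-1}(x))$. Then for every $k$ the measures $p_*\La_k(Z_\ep)$ converge weakly to
$\La_k(X,f)$ as $\ep\to0$. In particular,
\[
  \lim_{\ep\to0}V_k(Z_\ep)=\int_Xf\,dV_k .
\]
\end{theorem}

\begin{proof}
Let $u\in S$. The function induced by $f$ on the normal cone $V/H$ is $Hv\mapsto\chi(F_u/H_v)$. So
$V_0(W_u)=\gamma_S(f)$ by lemma \ref{total}. Insert this into \eqref{sum}.
\end{proof}

\section{The Cheeger deformation}

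Let $G$ be a compact connected Lie group with a bi-invariant metric, acting on a closed Riemannian
manifold $M$. For $P=M\times G$ with the diagonal action, the map $[y,g]\mapsto g^{-1}y$ identifies
$Z_\ep$ with $M$ and $p$ with the orbit map. The resulting metrics $g_\ep$ on $M$ form the
\emph{Cheeger deformation}. The function $f$ is now the Euler characteristic of the orbit.

Let $T\subseteq G$ be a maximal torus. We use the classical identity $\chi(M')=\chi(M'^T)$ for closed
$G$-manifolds $M'$. For a closed subgroup $H$ and an $H$-module $V$ define
\[
  e(H,V)=
  \begin{cases}
    \chi(G/H)&\text{if a maximal torus of $H$ fixes no nonzero vector of $V$,}\\
    0&\text{otherwise.}
  \end{cases}
\]
Note that $\chi(G/H)=0$ unless $H$ contains a conjugate of $T$. We write $e(S)$ for the value of $e$
on the normal representation of a stratum $S$.

\begin{theorem}[Localization at the maximal torus]\label{torus}
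For every $k$ and every continuous $G$-invariant function $\varphi$ on $M$,
\[
  \lim_{\ep\to0}\int_M\varphi\ d\La_k(M,g_\ep)=\int_{M^T}\varphi\ d\La_k(M^T),
\]
where $M^T$ carries the metric induced from $M$. In particular, $V_k(M,g_\ep)\to V_k(M^T)$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{push}
  p_*\La_k(M^T)=\sum_Se(S)\,\La_k(S).
\end{equation}
Let $S$ have normal representation $(H,V)$. If $(M_S)^T$ is empty, then $e(S)=0$. Otherwise let
$y\in(M_S)^T$. Since $\g^T=\mathfrak t\subseteq\g_y$, the torus fixes no nonzero vector of $\g y$. So
\eqref{split} gives
\[
  T_y(M^T)=\cT_y\oplus\nu_y^T,\qquad T_y\big((M_S)^T\big)=\cT_y .
\]
Hence $(M_S)^T\to S$ is a Riemannian covering with $\#(G/H)^T=\chi(G/H)$ sheets. The dimension of
$\nu_y^T$ does not depend on $y$, because the maximal tori of $H$ are conjugate. If it is zero, then
$(M_S)^T$ is open in $M^T$. If it is positive, then $(M_S)^T$ is a null set in $M^T$. This proves
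\eqref{push}.

By theorem \ref{main} it remains to prove $\gamma_S(f)=e(S)$. We use induction on $\dim V$, for all
$M$ simultaneously. If $V=0$, both numbers equal $\chi(G/H)$. If $V\ne0$, consider
$M'=G\times_H\mathbb S(V\oplus\R)$ with the quotient of the product metric. Its orbit space is
$\Sigma$. By \eqref{push} for $M'$ and $k=0$,
\[
  \int_\Sigma f\,d\chi=\chi(M')=\chi(M'^T)=2e(H,V)+\sum_{S'}e(S')\,V_0(S').
\]
The induction hypothesis and \eqref{gamma} now give $\gamma_S(f)=e(H,V)$.
\end{proof}

\begin{corollary}[Homogeneous vector bundles]
Let $H\subseteq G$ be closed and let $V$ be a Euclidean $H$-module. Give $G\times_HV$ the
nonnegatively curved quotient metric. Then its Gauss--Bonnet density is integrable, with integral
$e(H,V)$.
\end{corollary}

\begin{proof}
If $V^H\ne0$, the manifold splits off a line, so the density vanishes and $e(H,V)=0$. Otherwise
combine lemma \ref{total} with the identity $\gamma_S(f)=e(H,V)$ just proved.
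\end{proof}

\begin{example}
Let $S^1$ act on the unit sphere $S^3\subseteq\mathbb C^2$ by rotating the first coordinate. Then
\[
  g_\ep=dr^2+h(r)^2\,d\alpha^2+\cos^2r\,d\psi^2,\qquad
  h(r)=\frac{\ep\sin r}{\sqrt{\ep^2+\sin^2r}},\qquad 0\le r\le\frac\pi2 .
\]
Integrating the scalar curvature gives
\[
  V_1(S^3,g_\ep)=2\pi\Big(1+\int_0^{\pi/2}h(r)\cos r\,dr\Big).
\]
This tends to $2\pi$, the length of the fixed circle, as theorem \ref{torus} predicts.
\end{example}

\begin{thebibliography}{99}

\bibitem{AG} P.~Albin and J.~Gell-Redman, \emph{The index formula for families of Dirac type
operators on pseudomanifolds}, J. Differential Geom. \textbf{125} (2023).

\bibitem{AM} P.~Albin and R.~Melrose, \emph{Resolution of smooth group actions}, Contemp. Math.
\textbf{535} (2011), 1--26.

\bibitem{Al18} S.~Alesker, \emph{Some conjectures on intrinsic volumes of Riemannian manifolds and
Alexandrov spaces}, Arnold Math. J. \textbf{4} (2018), 1--17.

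\bibitem{Al22} S.~Alesker, \emph{On convergence of intrinsic volumes of Riemannian manifolds},
J. Geom. \textbf{113} (2022).

\bibitem{Be} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Br} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Ch} J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature},
J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem{CMS} J.~Cheeger, W.~M\"uller, and R.~Schrader, \emph{On the curvature of piecewise flat
spaces}, Comm. Math. Phys. \textbf{92} (1984), 405--454.

\bibitem{Fu} T.~Fujioka, \emph{Euler characteristics of collapsing Alexandrov spaces}, arXiv preprint.

\bibitem{Ge} R.~Geroch, \emph{Positive sectional curvatures does not imply positive Gauss--Bonnet
integrand}, Proc. Amer. Math. Soc. \textbf{54} (1976), 267--270.

\bibitem{Gr} M.~Gromov, \emph{Curvature, diameter and Betti numbers}, Comment. Math. Helv.
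\textbf{56} (1981), 179--195.

\bibitem{LP} N.~Lebedeva and A.~Petrunin, \emph{Curvature tensor of smoothable Alexandrov spaces},
Geom. Topol. \textbf{28} (2024).

\bibitem{Pe} A.~Petrunin, \emph{An upper bound for the curvature integral}, St. Petersburg Math. J.
\textbf{20} (2009), 255--265.

\bibitem{Rai} A.~Rainer, \emph{Lifting quasianalytic mappings over invariants}, Canad. J. Math.
\textbf{64} (2012), 409--428.

\bibitem{Ra16} P.~Ramacher, \emph{Singular equivariant asymptotics and Weyl's law}, J. Reine Angew.
Math. \textbf{716} (2016), 29--101.

\bibitem{Weyl} H.~Weyl, \emph{On the volume of tubes}, Amer. J. Math. \textbf{61} (1939), 461--472.

\bibitem{Ya} T.~Yamaguchi, \emph{Collapsing and pinching under a lower curvature bound}, Ann. of
Math. \textbf{133} (1991), 317--357.

\end{thebibliography}

\end{document}
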